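\documentclass[11pt]{article}
\usepackage{fullpage,algorithm,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\E}{\mathbb{E}}
\newcommand{\poly}{\mathrm{poly}}

\title{Document Exchange by Weighted Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Mitzenmacher and Morgan that two documents of length at most $n$, differing by $k$ edits and block moves, can be synchronized efficiently with $O(k\log n)$ bits of interactive communication. The central task is to find the longest prefix of Alice's document that occurs in Bob's. We do this with an ordinary backtracking binary search, in which Bob answers each question by a weighted majority vote among the positions of his document. A two-case potential argument bounds his mistakes. The simpler protocol also lowers the running time from $O(n^2\log n)$ to $O(kn\log n)$, and it fails with probability $1/\poly(n)$ for every $k$.
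\end{abstract}

\section{Introduction}

In document exchange, Alice holds a string $a$, Bob holds a similar string $b$, and Bob must learn $a$ from a short conversation. We consider strings of length at most $n$ that differ by at most $k$ operations, each of which inserts, deletes or substitutes a character, or moves a block of any length. Block moves matter when synchronizing a directory: if its files are listed in sorted order, renaming one may move its entire contents.

The main technical result of Mitzenmacher and Morgan \cite[Theorem 3.2]{mm} is a protocol for this problem with $O(k\log n)$ bits of communication, $O(k\log n)$ rounds, $O(n^2\log n)$ time, and failure probability $2^{-\Theta(k\sqrt{\log n})}+1/\poly(n)$. They reduce it to $O(k)$ instances of a \emph{prefix problem}: using $O(\log n)$ bits, find the longest prefix of Alice's string that occurs in $b$. Binary search does not immediately solve this problem. The natural test of whether a prefix occurs compares its hash with those of about $n$ substrings, so it uses $\Theta(\log n)$ bits, and the whole search uses $\Theta(\log^2 n)$.

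Their solution uses constant-size hashes and keeps multiplicative weights on a tree of substrings of $b$. The weights determine which length should be tested next. Bob cannot afford to name this length, so he steers Alice toward it, a few bits at a time, through a changing partition into intervals. The process yields a list of candidates, which a second run shortens and a third stage resolves. The analysis of the prefix protocol takes six supporting lemmas.

We use weights only to \emph{answer} questions, never to choose them. Bob keeps one weight for each position of $b$. On receiving an 8-bit hash of a prefix, he says that the prefix occurs if the matching positions hold at least half of the weight, and he doubles their weights. Such an answer may well be wrong, for example if the prefix occurs only once. However, \emph{one position witnesses all of the prefixes that occur}, namely a position where the longest one starts. Each false ``no'' raises that position's share of the weight by a constant factor, whichever length was tested. The $\Theta(\log n)$ cost of singling out a position is therefore paid once for the whole search, and it suffices to use a binary search that tolerates a constant fraction of wrong answers. No substring tree, steering, or candidate list is needed.

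\subsection{Related Work}

For document exchange with block moves, Irmak, Mihaylov and Suel \cite{ims} give a one-round protocol with $O(k\log n\log(n/k))$ bits; earlier interactive protocols include \cite{cpsv}. Cheng, Jin, Li and Wu \cite{cjlw} give a deterministic one-round protocol with $O(k\log n\log^2\frac{n}{k\log n})$ bits. Without block moves, Haeupler \cite{haeupler} attains the optimal $O(k\log(n/k))$ bits in one round. The proof in \cite{mm} is the only earlier one we know of for the theorem considered here. From it we take the greedy reduction to the prefix problem, including a counting argument credited there to \cite{ims}, and the idea of updating weights with constant-size hashes. We do not revisit that paper's protocols based on sets of sets.

Searching with a bounded number of lies is a classical problem; see Rivest et al.\ \cite{rivest}. The search we use is a variant of the backtracking walk of Feige, Raghavan, Peleg and Upfal \cite{frpu}. Nisan and Safra (see \cite{nisan}) combined noisy search with short hashes to find the longest common prefix of two strings. Bille et al.\ \cite{bille} treat the case in which Bob has $N$ strings, spending $\Theta(\log N)$ bits on each test.

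Bob's voting rule and its analysis adapt the weighted majority algorithm of Littlestone and Warmuth \cite{lw}. Unlike their learner, Bob is never told the correct answer. Our contribution is the observation that hash agreement is sufficient feedback, so that the prefix problem reduces directly to searching with lies.

\section{Preliminaries}

We use the model of \cite{mm}. The documents $a$ and $b$ are binary strings of length at most $n$, and $a$ can be obtained from $b$ by at most $k$ insertions, deletions, substitutions and block moves. Both parties know $n\ge2$ and $k\ge1$. Randomness is public, each message counts as a round, and time is measured on a word RAM with $\Theta(\log n)$-bit words.

In \emph{directory reconciliation}, each party instead holds a set of binary strings of total length at most $n$. At most $d\ge1$ single-character edits to Alice's strings turn her set into Bob's, and Bob must learn her set.

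\subsection{Rolling Hashes}

We need one hash family, a polynomial fingerprint in the style of Karp and Rabin \cite{kr} followed by a Carter--Wegman hash \cite{cw}. Fix a prime $q$ between $256n$ and $512n$, which a sieve finds in $O(n\log n)$ time. Draw $r,\beta\in\mathbb Z_q$ and $\alpha\in\mathbb Z_q\setminus\{0\}$ uniformly and independently.\footnote{Approximating each draw with $O(\log n)$ public bits changes our success probabilities by at most $1/\poly(n)$.} For a binary string $y$ of length $m\le n$, let
\[
F(y)=\sum_{i=1}^m y_i r^{m-i}\bmod q,
\qquad
h(y)=\bigl((\alpha F(y)+\beta)\bmod q\bigr)\bmod 256.
\]
Two distinct strings of length $m$ collide under $h$ with probability at most $1/128$. Indeed, they collide under $F$ for fewer than $n\le q/256$ values of $r$. For any other $r$, the affine map sends their fingerprints to a uniform pair of distinct residues, which agree modulo $256$ with probability at most $1/256$. Since $F$ can be updated in constant time as a window slides, Bob can hash all of his substrings of a given length in $O(n)$ time.

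\subsection{Notation}

We write $|y|$ for the length of a string $y$, $y_{i:j}$ for $y_i\cdots y_j$, and $y_{:m}$ for its prefix of length $m$. A \emph{position} is an integer $j\in\{0,\ldots,|b|\}$. The \emph{window} of length $m\ge0$ at position $j$ is $b_{j+1:j+m}$; it exists when $j+m\le|b|$.

\section{A Simple Multi-Round Protocol}

We prove the following theorem. Each of its bounds is at least as strong as the corresponding bound in \cite[Theorem 3.2]{mm}.

\begin{theorem}\label{thm:main}
For every constant $c>0$, there is a protocol for document exchange under edit distance with block moves that fails with probability at most $n^{-c}$. It sends $O(k\log n)$ bits in $O(k\log n)$ rounds and runs in $O(\min(k,n)\,n\log n)$ time.
\end{theorem}

Writing each directory as one string gives the following consequence, as we check in Appendix~\ref{app:directories}.

\begin{corollary}\label{cor:directories}
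Directory reconciliation has a protocol with the guarantees of Theorem~\ref{thm:main}, with $d$ in place of $k$.
\end{corollary}

The theorem rests on a protocol for the prefix problem.

\begin{lemma}\label{lem:prefix}
Suppose Alice holds a string $x$ of length at most $n$, and let $L$ be the length of its longest prefix that occurs in $b$. For every constant $c>0$, there is a protocol after which, with probability at least $1-n^{-c}$, both parties know $L$ and Bob knows $x_{:L}$. It uses $O(\log n)$ bits, $O(\log n)$ rounds and $O(n\log n)$ time.
\end{lemma}

We first derive the theorem from the lemma, following \cite{mm}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Call a string a \emph{piece} if it is a substring of $b$ or a single bit. Start with $b$ as one piece and apply the operations that turn it into $a$. A block move needs at most three cuts, a deletion or substitution at most two, and an insertion at most one cut and one new piece. Hence $a$ is a concatenation of at most $3k+1$ pieces.

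Alice sends $|a|$ and then conveys $a$ from left to right in phases. In each phase, the parties apply Lemma~\ref{lem:prefix}, with constant $c+1$, to the suffix $x$ of $a$ that remains. Alice then sends the next bit $x_{L+1}$, if there is one. They stop when nothing remains, when a phase aborts, or after $3k+1$ phases.

At the start of a phase, what is left of the first unfinished piece is a prefix of $x$ that either occurs in $b$ or is a single bit. Its length is thus at most $L+1$, and a successful phase finishes it. So Bob recovers $a$ if every phase succeeds. Every completed phase advances by at least one bit, so there are at most $\min(3k+1,n)$ phases. The cost bounds follow, and the failure probability is at most $n\cdot n^{-c-1}$.
\end{proof}

It remains to prove Lemma~\ref{lem:prefix}. Algorithm~\ref{alg:query} gives an unreliable answer to the question ``is $L\ge z$?'' Bob starts with weight $w_j=1$ at every position $j$, and \emph{keeps the weights from one query to the next}.

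\begin{algorithm}[ht]
\caption{$\textsc{Query}(z)$, for a real number $z\ge0$ known to both parties.}
\label{alg:query}
\begin{itemize}
\item Alice and Bob: set $m=\lceil z\rceil$ and draw a fresh hash function $h$.
\item Alice: send $h(x_{:m})$, or a blank if $m>|x|$.
\item Bob: say that a position \emph{matches} if its window of length $m$ exists and hashes to the value received. (Nothing matches a blank.) Let $f$ be the fraction of the total weight held by matching positions.
\item Bob: answer ``yes'' if $f\ge1/2$ and ``no'' otherwise. Then double the weight of every matching position.
\end{itemize}
\end{algorithm}

\begin{lemma}\label{lem:mistakes}
In any sequence of $Q$ adaptively chosen queries, the number $M$ of wrong answers satisfies
\[
\E\bigl[(4/3)^M\bigr]\le(n+1)(65/64)^Q.
\]
\end{lemma}

\begin{proof}
Fix a position $g$ whose window of length $L$ is $x_{:L}$. Let $W$ be the current total weight, and consider the potential
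\[
\Phi=\frac{W}{w_g}\cdot(4/3)^{\text{number of wrong answers so far}}.
\]
Initially $\Phi\le n+1$, and at the end $\Phi\ge(4/3)^M$. So it suffices to show that, conditioned on everything before it, a query multiplies $\Phi$ by at most $65/64$ in expectation. Every query multiplies $W$ by $1+f$. There are two cases.
\begin{enumerate}
\item $m\le L$, so the correct answer is ``yes.'' Position $g$ matches, so $w_g$ doubles. If $f\ge1/2$, then $\Phi$ is multiplied by $\frac{1+f}2\le1$. If $f<1/2$, it is multiplied by $\frac43\cdot\frac{1+f}2\le1$.
\item $m>L$, so the correct answer is ``no.'' No window of length $m$ is a prefix of $x$, so each position matches with probability at most $1/128$. By linearity of expectation, $\E[f]\le1/128$. As $w_g$ cannot decrease, $\Phi$ is multiplied by at most $1+f$ if $f<1/2$, and by at most $\frac43(1+f)$ if $f\ge1/2$. Either way the factor is at most $1+2f$, whose expectation is at most $65/64$.\qedhere
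\end{enumerate}
\end{proof}

Next we search for $L$. Let $D=\lceil\log_2(n+1)\rceil$. Consider the infinite binary tree whose root is the real interval $[0,2^D)$, and in which the children of an interval are its two half-open halves. The root contains $L$, and the nodes at depth $D$ have the form $[\ell,\ell+1)$ with $\ell$ an integer. Algorithm~\ref{alg:search} walks on this tree. The walk depends only on Bob's answers, so both parties always know the next query.

\begin{algorithm}[ht]
\caption{$\textsc{Search}(t)$, run by both parties.}
\label{alg:search}
\begin{itemize}
\item Start at the root and take $3t$ steps. A step from the node $[u,v)$ is as follows.
\begin{itemize}
\item Run $\textsc{Query}(u)$, $\textsc{Query}((u+v)/2)$ and $\textsc{Query}(v)$.
\item On (yes, no, no), go to the left child. On (yes, yes, no), go to the right child. Otherwise go to the parent, or stay in place if at the root.
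\end{itemize}
\item If the path from the root to the final node includes a node $[\ell,\ell+1)$ of depth $D$, return $\ell$. Otherwise abort.
\end{itemize}
\end{algorithm}

\begin{lemma}\label{lem:search}
If $t\ge D$ and at most $t$ of the $9t$ answers are wrong, then $\textsc{Search}(t)$ returns $L$.
\end{lemma}

\begin{proof}
Consider the path from the root to the current node, excluding the root. Score $+1$ for each interval on it that contains $L$, and $-1$ for each that does not. A step with three correct answers raises the score by one: if the current node contains $L$ it appends the child containing $L$, and otherwise it removes the current node. Any other step lowers the score by at most one, and there are at most $t$ such steps. The final score is therefore at least $2t-t\ge D$, so at least $D$ intervals on the path contain $L$. The intervals are nested, so the one at depth $D$ contains $L$, and it is $[L,L+1)$.
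\end{proof}

The two lemmas combine by Markov's inequality.

\begin{proof}[Proof of Lemma~\ref{lem:prefix}]
Let $t=\lceil\log_{8/7}(2(n+1)n^c)\rceil$, so that $D\le t=O(\log n)$. Bob sets his weights to $1$, and the parties run $\textsc{Search}(t)$ to obtain $\ell$. Alice sends $t$ fresh independent hashes of $x_{:\ell}$, and Bob outputs any window of length $\ell$ that agrees with all of them. They abort if $\ell>|x|$ or if there is no such window.

Since $(65/64)^9<7/6$, Lemmas~\ref{lem:search} and~\ref{lem:mistakes} show that the search fails to return $L$ with probability at most
\[
\Pr[M>t]\le(3/4)^t\,(n+1)(65/64)^{9t}\le(n+1)(7/8)^t.
\]
If $\ell=L$, then some window equals $x_{:L}$, and the probability that any window unequal to it agrees with all $t$ hashes is at most $(n+1)128^{-t}$. The total failure probability is at most $2(n+1)(7/8)^t\le n^{-c}$.

There are $9t$ queries and $t$ final hashes, each costing $O(1)$ bits and $O(1)$ rounds. The weights are integers no larger than $2^{9t}$, and the query points are multiples of $2^{-3t}$ in $[0,2^D]$, so all numbers fit in $O(1)$ words. Each query or final hash thus takes $O(n)$ time, for a total of $O(n\log n)$.
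\end{proof}

\section{Conclusion}

The $O(k\log n)$ bound for document exchange with block moves follows from two separate facts: a weighted vote among Bob's positions makes few mistakes, and backtracking search survives few mistakes. The argument uses only that $a$ consists of few substrings of $b$ and single bits. It relies heavily on interaction, and it does not answer the question, raised in \cite{mm}, of whether an efficient one-round protocol can achieve the same communication.

\begin{thebibliography}{99}

\bibitem{bille}
P.~Bille, M.~B. Ettienne, R.~Grossi, I.~L. G{\o}rtz, and E.~Rotenberg.
Compressed communication complexity of longest common prefixes.
arXiv:1806.03102, 2018.

\bibitem{cw}
J.~L. Carter and M.~N. Wegman.
Universal classes of hash functions.
\emph{Journal of Computer and System Sciences}, 18(2):143--154, 1979.

\bibitem{cjlw}
K.~Cheng, Z.~Jin, X.~Li, and K.~Wu.
Block edit errors with transpositions: Deterministic document exchange protocols and almost optimal binary codes.
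In \emph{ICALP}, 2019. arXiv:1809.00725.

\bibitem{cpsv}
G.~Cormode, M.~Paterson, S.~C. Sahinalp, and U.~Vishkin.
Communication complexity of document exchange.
In \emph{SODA}, pages 197--206, 2000.

\bibitem{frpu}
U.~Feige, P.~Raghavan, D.~Peleg, and E.~Upfal.
Computing with noisy information.
\emph{SIAM Journal on Computing}, 23(5):1001--1018, 1994.

\bibitem{haeupler}
B.~Haeupler.
Optimal document exchange and new codes for insertions and deletions.
In \emph{FOCS}, 2019. arXiv:1804.03604.

\bibitem{ims}
U.~Irmak, S.~Mihaylov, and T.~Suel.
Improved single-round protocols for remote file synchronization.
In \emph{INFOCOM}, 2005.

\bibitem{kr}
R.~M. Karp and M.~O. Rabin.
Efficient randomized pattern-matching algorithms.
\emph{IBM Journal of Research and Development}, 31(2):249--260, 1987.

\bibitem{lw}
N.~Littlestone and M.~K. Warmuth.
The weighted majority algorithm.
\emph{Information and Computation}, 108(2):212--261, 1994.

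\bibitem{mm}
M.~Mitzenmacher and T.~Morgan.
Directory reconciliation.
arXiv:1807.09686, 2018.

\bibitem{nisan}
N.~Nisan.
The communication complexity of threshold gates.
In \emph{Combinatorics, Paul Erd\H{o}s is Eighty}, volume~1, pages 301--315, 1993.

\bibitem{rivest}
R.~L. Rivest, A.~R. Meyer, D.~J. Kleitman, K.~Winklmann, and J.~Spencer.
Coping with errors in binary search procedures.
\emph{Journal of Computer and System Sciences}, 20(3):396--404, 1980.

\end{thebibliography}

\appendix

\section{Reducing Directories to Documents}
\label{app:directories}

We use a deterministic variant of the concatenation reduction in \cite{mm}.

\begin{proof}[Proof of Corollary~\ref{cor:directories}]
Let $A$ and $B$ be Alice's and Bob's directories. Each party sorts its documents lexicographically, encodes each one by writing every bit twice and appending $01$, and concatenates the encodings. With a trie this takes $O(n)$ time. A directory has at most $n+1$ documents, so the resulting strings $a$ and $b$ have length at most $4n+2$. Bob can read off $A$ from $a$ in linear time.

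At most $2d$ documents belong to exactly one of $A$ and $B$. In the sorted order of $A\cup B$, they split $A\cap B$ into at most $2d+1$ runs. The encoding of each run is contiguous in both $a$ and $b$, so it is one piece. Each $y\in A\setminus B$ becomes a document of $B$ after $e_y\ge1$ edits, where $\sum_y e_y\le d$. Its encoding is within $2e_y$ edits of a substring of $b$, so it consists of at most $6e_y+1\le7e_y$ pieces. Thus $a$ consists of at most $9d+1$ pieces. The proof of Theorem~\ref{thm:main} uses $k$ only through the bound of $3k+1$ pieces, so its protocol applies with $k=3d$.
\end{proof}

\end{document}
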